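\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\h}{\hbar}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\mg}{{\mathfrak g}}
\newcommand{\mk}{{\mathfrak k}}
\newcommand{\mpp}{{\mathfrak p}}
\newcommand{\ms}{{\mathfrak s}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Td}{{\rm Td}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\pa}{\partial}

\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{pred}{Proposition}

\title{The Poisson index theorem in strict deformation quantization}
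\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebraic index theorem of Dolgushev and Rubtsov computes an index, with values in Poisson homology, on the $K$-theory of a formal deformation quantization. They conjectured that the theorem extends to the strict quantization of the dual of a Lie algebroid by a groupoid $C^*$-algebra. We prove this extension for all actions of connected Lie groups. We also prove it, modulo the closure of zero in Poisson homology, for all Hausdorff source-connected foliation groupoids. Finally, we disprove the full conjecture, for both the full and the reduced $C^*$-algebra, by a Hausdorff source-connected Lie groupoid over a closed manifold.
\end{abstract}

\section{Introduction}

The algebraic index theorem \cite{Fedosov}, \cite{NT} is a form of the Atiyah-Singer theorem \cite{AS} for formal deformations of symplectic manifolds. It has two versions for Poisson manifolds. One was proposed by D. Tamarkin and B. Tsygan \cite{TT} and established by A. Cattaneo, G. Felder and T. Willwacher \cite{CFW} on the basis of cyclic formality \cite{W}. The other is due to V. Dolgushev and V. Rubtsov \cite{DR}. In both of them $\h$ is a formal variable. Here we study the second version for quantizations in which $\h$ is a real number.

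Let $(Y,\pi)$ be a Poisson manifold and let ${\cal O}_Y^\h$ be its formal quantization. The formality theorem for Hochschild chains gives the {\it quantum index density} $\ind$, a map from $K_0({\cal O}^\h_Y)$ to the zeroth Poisson homology. The principal symbol $\sigma:K_0({\cal O}^\h_Y)\to K_0({\cal O}_Y)$ is an isomorphism, and Theorem 1 of \cite{DR} says that
\begin{equation}\label{formal}
\ind\circ\sigma^{-1}=\ind_c\,,
\end{equation}
where $\ind_c$ is the {\it classical index density}. The results of \cite{CFW} express $\ind_c$ through characteristic classes, see (\ref{indc}) below.

Now let $\cG\rightrightarrows M$ be a Lie groupoid with Lie algebroid $F$, and let $Y=F^*$ carry its linear Poisson structure. The algebra $C^*(\cG)$ is the fiber at $\h\ne0$ of a strict quantization of $Y$ \cite{LR}. The role of $\sigma^{-1}$ is played by the analytic index $\ind_a$. Conjecture 1 of \cite{DR} asserts that (\ref{formal}) survives in this setting, so that there is a homomorphism $\ind$ which makes the diagram
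\begin{equation}\label{conj}
\begin{array}{ccccc}
K_0(C^*(\cG)) & & \stackrel{\ind}{\longrightarrow} & & HP_0(Y)[\h]\\[0.1cm]
 & \nwarrow^{\ind_a} & & {}^{\ind_c}\!\nearrow & \\[0.1cm]
 & & K^0(Y) & &
\end{array}
\end{equation}
commutative. As in the examples of \cite{DR}, $K$-theory and Poisson homology are taken with compact supports. One should assume that $\cG$ is source-connected, since the pair groupoid of two points is a trivial counterexample.

Unlike $\sigma^{-1}$, the map $\ind_a$ may have a kernel. This is the only obstruction.

\begin{pred}\label{kernel}
Let $c$ be a homomorphism from $K^0(Y)$ to a complex vector space. Then $c$ factors through $\ind_a$ if and only if $c$ vanishes on $\ker\ind_a$.
\end{pred}
{\bf Proof.} If $c$ vanishes on the kernel, it defines a homomorphism on the image of $\ind_a$. This homomorphism extends to the whole group because its target is divisible. The converse is clear. $\Box$

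\medskip
Thus (\ref{conj}) strengthens (\ref{formal}): it says that the formal index density of a class is already determined by the corresponding class of the $C^*$-algebra at $\h=1$. We prove the following.
\begin{itemize}
\item The conjecture holds for the transformation groupoid of every smooth action of a connected Lie group (Theorem \ref{main}a). This includes the case of a connected Lie group, which is singled out in \cite{DR}.
\item For every Hausdorff source-connected groupoid with injective anchor, the conjecture holds modulo the closure of zero in $HP_0(Y)$ (Theorem \ref{main}b).
\item The conjecture is false in general. It fails for a Hausdorff source-connected groupoid over a closed manifold, even modulo the closure of zero (Theorem \ref{counter}).
\end{itemize}
All three statements hold for both the full and the reduced $C^*$-algebra.

The closest earlier results known to us concern special functionals on $HP_0(Y)$. These are A. Connes' index theorem for foliations with an invariant transverse measure \cite{Co79}, and the theorem of M. Pflaum, H. Posthuma and X. Tang for Lie groupoids with a smooth invariant density \cite{PPT}. Index formulas for general invariant currents are known on the smooth convolution algebra \cite{NCG}, \cite{GL}, \cite{BH}. The difficulty in (\ref{conj}) is the passage to the $C^*$-algebra.

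We borrow several ideas. Both parts of Theorem \ref{main} use G. Kasparov's dual Dirac element \cite{Kas}. The proof of the second part adapts Connes' treatment of the transverse fundamental class \cite{Co86} to currents of arbitrary order. Kazhdan projections were used to produce non-geometric $K$-classes of groupoid algebras by N. Higson, V. Lafforgue and G. Skandalis, in their counterexamples to the Baum-Connes conjecture \cite{HLS}. The deformation groupoid of Section 6 is in the spirit of their examples. What we add is a construction in which such a projection kills a class that Poisson homology detects.

Section 2 contains notation and the results we quote. In Section 3 we compare dual Dirac elements with the analytic index. In Section 4 we construct the maps from which the strict index density is built. Section 5 contains the index theorem and Section 6 the counterexample. In the last section we give an example and say what remains open.

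\section{Preliminaries}

Manifolds and groupoids are Hausdorff and second countable. Functions and forms are complex-valued, and $\alpha_j$ is the component of degree $j$ of $\alpha$.

For a Poisson manifold $(Y,\pi)$ put $L_\pi=d\,i_\pi-i_\pi d$ and
$$
HP_0(Y)=C_c^\infty(Y)/L_\pi\Omega^1_c(Y)\,.
$$
The denominator is spanned by the brackets $\{f,g\}$ with $g$ compactly supported. A {\it Poisson trace} is a distribution which vanishes on these brackets. We write $\overline{HP}_0(Y)$ for the quotient of $C_c^\infty(Y)$ by the closure of $L_\pi\Omega^1_c(Y)$. By the Hahn-Banach theorem, a class vanishes in $\overline{HP}_0(Y)$ if and only if all Poisson traces vanish on it.

The identity
\begin{equation}\label{exp}
e^{-i_\pi}d=(d+L_\pi)\,e^{-i_\pi}
\end{equation}
shows that $\alpha\mapsto(e^{-i_\pi}\alpha)_0$ induces a map $I:H^{\rm ev}_c(Y)\to HP_0(Y)$. By \cite{DR} and \cite{CFW}, the classical index density is
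\begin{equation}\label{indc}
\ind_c(a)=\sum_k\h^k\,I\Big(\big(\hat A(Y)\,\ch(a)\big)_{2k}\Big)\,.
\end{equation}
A change of conventions multiplies $\h$ by a non-zero constant, which affects none of our statements. For compactly supported classes $a$ we take (\ref{indc}), with compactly supported forms, as the definition of $\ind_c$.

The adiabatic groupoid of $\cG$ is $\cG_{ad}=(F\times\{0\})\sqcup(\cG\times(0,1])$. Evaluation at $0$ gives an isomorphism $K_0(C^*(\cG_{ad}))\cong K^0(Y)$, and evaluation at $1$ then gives $\ind_a$ \cite{MP}. We use the same symbol for the composition with the map to $K_0(C^*_r(\cG))$. The analytic index commutes with extension by zero from open subsets of $M$.

We call $\cG$ a {\it foliation groupoid} if its anchor is injective. Then $F$ is tangent to a foliation of some dimension $r$, and $\cG$ acts on the normal bundle $\nu=TM/F$. Choose a locally finite cover of $M$ by foliation charts $T_i\times\bbR^r$ and let $T=\bigsqcup T_i$. The pullback of $\cG$ to $T\times\bbR^r$ is the product of an \'etale groupoid $\cE\rightrightarrows T$ and the pair groupoid of $\bbR^r$.

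Let $\Omega$ be the space of forms $\omega(g,y,y')$ on $\cE$ which depend smoothly on $y,y'\in\bbR^r$ and have compact support in all variables. It is a differential graded algebra under convolution. Its part $\cA$ of degree zero is dense in $C^*_r(\cE)\otimes\cK(L^2(\bbR^r))$. This algebra is Morita equivalent to $C^*_r(\cG)$, and we identify their $K$-groups. Put
$$
(\Tr\,\omega)(x)=\int\omega(1_x,y,y)\,dy\,,\qquad x\in T\,.
$$
A closed $\cE$-invariant current $C$ of even dimension $n$ on $T$ gives a closed graded trace $C\circ\Tr$ on $\Omega$, and hence the cyclic cocycle
$$
\varphi_C(f_0,\dots,f_n)=C\big(\Tr(f_0\,df_1\cdots df_n)\big)\,.
$$
The symplectic leaves of $Y$ are the cotangent bundles of the leaves of $F$. We denote by $\int_F$ Haefliger's integration \cite{Hae} along these symplectic leaves, so that $C\circ\int_F$ is a closed current on $Y$.

We quote three results.

\medskip\noindent
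{\bf (A)} (Connes' index theorem; see \cite[III.7]{NCG}, and also \cite{GL}, \cite{BH}.) For $b\in K^0(Y)$, the class $\ind_a(b)$ is the image of an element of $K_0(\cA)$ whose pairing with $\varphi_C$ equals
$$
c\cdot C\Big(\int_F\ch(b)\,\Td(F\otimes\bbC)\Big)\,.
$$
Here $c\ne0$ depends only on $n$ and $r$. The element can be supported arbitrarily near the units, so the formula is the same for all groupoids with algebroid $F$.

\medskip\noindent
{\bf (B)} (Connes' theorem on $n$-traces; see \cite[\S2]{Co86}, \cite[III.6]{NCG}.) Let $B$ be a Banach algebra completion of $\cA$ and let $n>0$. Suppose that for any fixed $f_1,\dots,f_n\in\cA$ we have
\begin{equation}\label{ntrace}
\big|C\big(\Tr(b_1\,df_1\cdots b_n\,df_n)\big)\big|\le{\rm const}\cdot\|b_1\|\cdots\|b_n\|
\end{equation}
for all $b_i$ in the unitalization of $\cA$. Then the pairing with $\varphi_C$ factors through the map $K_0(\cA)\to K_0(B)$.

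\medskip\noindent
{\bf (C)} (See \cite[\S1.7]{Laf}.) A continuous homomorphism of Banach algebras induces an isomorphism in $K$-theory if it has dense image and preserves spectral radii in all matrix algebras.

\section{Dual Dirac elements and the analytic index}

Let $\cG$ act on a fiber bundle $p:P\to M$. The groupoid $\cG\ltimes P$ has the Lie algebroid $p^*F$. Let $\eta$ be an element of Le Gall's group $KK_\cG(C_0(M),C_0(P))$ \cite{LG}. Forgetting the action, we get a $C_0(M)$-linear class, and hence a map $\eta_*:K^0(F^*)\to K^0(p^*F^*)$.

\begin{pred}\label{descent}
There is a homomorphism $\beta:K_0(C^*_r(\cG))\to K_0(C^*_r(\cG\ltimes P))$ such that $\beta\circ\ind_a=\ind_a\circ\,\eta_*$.
\end{pred}
{\bf Proof.} Let $\beta$ be the product with the reduced descent of $\eta$. Pull $\eta$ back along the homomorphism $\cG_{ad}\to\cG$, which sends $F$ to the units. Since $(\cG\ltimes P)_{ad}=\cG_{ad}\ltimes P$, descent gives a map
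$$
K_0(C^*(\cG_{ad}))\to K_0(C^*((\cG\ltimes P)_{ad}))\,.
$$
Descent commutes with restriction to closed invariant subsets and with the passage from full to reduced algebras. At $1$ we therefore obtain $\beta$. At $0$ the groupoid $F$ acts trivially on the cycle, so its descent is its tensor product with $C_0(F^*)$ over $C_0(M)$. This gives $\eta_*$. $\Box$

\medskip
We apply this to two standard elements.

\medskip\noindent
{\bf Example 1.} Let $G$ be a connected Lie group and $K$ a maximal compact subgroup. By \cite[\S5]{Kas}, there is an element of $KK_G(\bbC,C_0(T^*(G/K)))$ whose underlying class generates $K^0(T^*(G/K))\cong\bbZ$. For $\cG=G\ltimes M$ it gives an element $\eta$ with $P=M\times T^*(G/K)$. The map $\eta_*$ is the exterior product with this generator.

\medskip\noindent
{\bf Example 2.} Let $\cG$ be a foliation groupoid and put $W=\nu\oplus\bbR$. Let $P_x$ be the Siegel space of complex structures on $W_x\oplus W_x^*$ compatible with the canonical symplectic form. It is a simply connected complete K\"ahler manifold of non-positive curvature and of even real dimension $n>0$. The groupoid $\cG$ acts on $P$ by holomorphic isometries between the fibers. Each point of $P_x$ determines a metric on $\nu_x$. Thus both the vertical tangent bundle $V$ and $p^*\nu$ have $\cG$-invariant metrics.

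A metric on $\nu$ gives a section $o$ of $P$, and the exponential map identifies $P$ with the vector bundle $o^*V\cong S^2W\otimes\bbC$. Consider the vertical gradient of $(1+{\rm dist}(o,\cdot)^2)^{1/2}$. By non-positive curvature, a change of $o$ alters it by a field vanishing at infinity in the fibers. Hence Clifford multiplication by this gradient on $\wedge^{0,\bullet}V^*$ defines an element $\eta$ (see \cite[\S5]{Kas}, \cite[\S5]{Co86}). The map $\eta_*$ is the Thom isomorphism of $o^*V$.

\section{Index densities in the strict setting}

\subsection{Transformation groupoids}

Let a connected Lie group $G$ act on $M$. Let $K$ be a maximal compact subgroup. It is connected, and we denote its dimension by $l$. A $K$-invariant splitting $\mg=\mk\oplus\mpp$ gives
$$
Y=M\times\mg^*=X\times\mk^*\,,\qquad X=M\times\mpp^*\,.
$$
Fix a basis of $\mk$ and let $\xi_1,\dots,\xi_l$ be the corresponding coordinates on $\mk^*$. They are Hamiltonians for the diagonal action of $K$ on $Y$. On any $K$-manifold let $i_a$ be the contraction with the vector field generated by the $a$-th basis vector. We choose the common sign of these fields so that
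\begin{equation}\label{ia}
i_a\gamma=-i_\pi(d\xi_a\wedge\gamma)\,,\qquad\gamma\in\Omega^1(Y)\,.
\end{equation}
We compute equivariant cohomology with compact supports by the Cartan complex with the differential $d+\sum z^ai_a$.

Let $K$ act on $K\times Y$ through the first factor only. The map $(k,x,\xi)\mapsto kx$ is equivariant, and integration along its fibers gives
$$
\tau:H^j_c(Y)=H^j_{K,c}(K\times Y)\to H^{j-2l}_{K,c}(X)\,.
$$

\begin{pred}\label{transfer}
There is a linear map $J:H^{\rm ev}_{K,c}(X)\to HP_0(Y)$ such that $I=J\circ\tau$.
\end{pred}

The proof uses a Fourier transformed Cartan complex, similar to the complexes with generalized coefficients of \cite{KV}. For a $K$-manifold $Z$, consider forms on $Z\times\mk^*$ which depend smoothly on a parameter $u\in\mk^*$. Let $\cC(Z)$ be the space of $K$-invariant germs of such forms along the set $\{u=\xi\}$, with compact support in this set. Put
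$$
d'=\sum_a i_a\frac{\pa}{\pa u_a}\,.
$$
Clearly $d^2=d'^2=0$. On invariant elements the Lie derivative $[d,i_a]$ acts as $\pm\sum c^e_{ab}u_e\,\pa/\pa u_b$, where $c^e_{ab}$ are the structure constants. These are skew in $a,b$ and $\mk$ is unimodular, so $dd'+d'd=0$. Thus $\cC(Z)$ is a $\bbZ/2$-graded complex with the differential $d+d'$. Fix an invariant function $\phi\in C_c^\infty(\mk^*)$ with integral $1$.

\begin{lem}\label{CK}
If $K$ acts on itself by left translations, then the cohomology of $\cC(K)$ is spanned by the class of $\phi(u)$.
\end{lem}
{\bf Proof.} Form degrees are bounded. So a complex of this type is acyclic for $d+d'$ as soon as it is acyclic for $d$ or for $d'$: one successively removes the top, respectively the bottom, component of a cocycle.

Let $\cC_0\subset\cC(K)$ be the subcomplex of elements which involve neither $\xi$ nor $d\xi$. The homotopy $\xi\mapsto u+s(\xi-u)$ is equivariant and fixes $\{u=\xi\}$ pointwise. By the Poincar\'e lemma $\cC(K)/\cC_0$ is acyclic for $d$.

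Evaluation at $1\in K$ identifies $\cC_0$ with $\wedge\mk^*\otimes C_c^\infty(\mk^*)$. With the differential $d'$, this is the compactly supported de Rham complex of $\mk^*$ with reversed grading. Its cohomology is spanned by $\phi$. Hence $\cC_0/\bbC\phi$ is acyclic for $d'$, and the lemma follows. $\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{transfer}.} For an even element $\omega\in\cC(X)$ let $E(\omega)\in HP_0(Y)$ be the class of the function $(e^{-i_\pi}\omega)_0|_{u=\xi}$. If $\omega$ is odd and $\gamma=(e^{-i_\pi}\omega)_1$, then (\ref{exp}), (\ref{ia}) and the chain rule give
$$
\big(e^{-i_\pi}(d+d')\omega\big)_0\big|_{u=\xi}=(L_\pi\gamma+d'\gamma)\big|_{u=\xi}=L_\pi\big(\gamma|_{u=\xi}\big)\,.
$$
So $E$ vanishes on coboundaries.

Let $\vol$ be the invariant volume form of $K$ with integral $1$, and let $\theta=\phi(\xi)\,d\xi_1\cdots d\xi_l$. The form $\vol\wedge\theta$ does not depend on $u$ and is a cocycle in $\cC(K)$. By Lemma \ref{CK} it is cohomologous to $c\,\phi(u)$ for some constant $c$.

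Every class in $H^{\rm ev}_c(Y)$ has the form $[\alpha\wedge\theta]$, where $\alpha\in\Omega_c(X)$ is closed and has the parity of $l$. Let $K$ act on $K\times X$ through the first factor and put $m(k,x)=kx$. Up to sign, multiplication by $\alpha$ and integration along the fibers of $m$ are chain maps
$$
\cC(K)\to\cC(K\times X)\to\cC(X)\,.
$$
We have $m_*(\vol\wedge\alpha)=\pm\bar\alpha$, where $\bar\alpha$ is the average of $\alpha$ over $K$. Hence $\bar\alpha\wedge\theta$ is cohomologous in $\cC(X)$ to $c'(m_*\alpha)\,\phi(u)$, where $c'=\pm c$ does not depend on $\alpha$. As $K$ is connected, $[\bar\alpha]=[\alpha]$. Therefore
$$
I([\alpha\wedge\theta])=E(\bar\alpha\wedge\theta)=c'E\big((m_*\alpha)\,\phi(u)\big)\,.
$$
The form $m_*\alpha$ is a Cartan cocycle representing $\tau[\alpha\wedge\theta]$. The substitution $\omega(z)\mapsto\omega(\pa/\pa u)\phi(u)$ is a chain map from the Cartan complex of $X$ to $\cC(X)$. Thus we may take
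$$
J([\omega])=c'E\big(\omega(\pa/\pa u)\,\phi(u)\big)\,.\qquad\Box
$$

\subsection{Foliation groupoids}

We use the notation $T$, $\cE$, $\Omega$, $\cA$ of Section 2.

\begin{pred}\label{extension}
Let $\cG$ be a foliation groupoid. Suppose that the tangent bundle of $T$ has an $\cE$-invariant subbundle $V$ such that $V$ and the quotient by $V$ have invariant metrics. Let $C$ be a closed invariant current of finite order and of even dimension $n>0$. Then the pairing with $\varphi_C$ factors through $K_0(\cA)\to K_0(C^*_r(\cG))$.
\end{pred}
{\bf Proof.} Let $m$ be the order of $C$, and let $\cJ\to T$ be the bundle of $m$-jets of differential forms. It is a bundle of algebras on which $\cE$ acts. Filter $\cJ$ by the order of vanishing, and refine this filtration by means of $V$. The graded pieces are sums of tensor products of symmetric and exterior powers of the duals of $V$ and of the quotient by $V$. So they have invariant metrics, and the jet of a function acts on them by its value. Choose a smooth splitting of the filtration and give $\cJ$ the resulting metric.

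For $x\in T$ let $\cH_x$ be the Hilbert space of square integrable functions $\zeta(g,y)$, where $g$ is an arrow of $\cE$ with source $x$, $y\in\bbR^r$, and $\zeta(g,y)$ lies in the fiber of $\cJ$ at the target of $g$. The formula
$$
(\Lambda_x(\omega)\zeta)(g,y)=\sum_{g_1g_2=g}\int j^m\omega(g_1,y,y')\cdot g_1\zeta(g_2,y')\,dy'
$$
defines a representation of $\Omega$. Here jets on $\cE$ are identified with jets on $T$ by the target map. Since $\omega$ has compact support, the norm $\|\omega\|=\sup_x\|\Lambda_x(\omega)\|$ is finite. Let $B$ be the completion of $\cA$ in this norm.

For $f\in\cA$ the operator $\Lambda_x(f)$ is block triangular. The action on each graded piece is isometric, so each diagonal block is unitarily equivalent to a multiple of the regular representation at $x$. Thus $B$ maps contractively, with dense image, to $C^*_r(\cE)\otimes\cK$.

Let $b$ be a matrix over $B$. Conjugation by ${\rm diag}(1,\varepsilon,\varepsilon^2,\dots)$ makes its off-diagonal blocks arbitrarily small, uniformly in $x$. So the spectral radius of $b$ is at most the $C^*$-norm of its image. Applying this to the powers of $b$, we see that $b$ and its image have the same spectral radius. By (C), $K_0(B)\cong K_0(C^*_r(\cG))$.

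It remains to check (\ref{ntrace}). Put $\omega'=b_1\,df_1\cdots df_{n-1}\,b_n$, so that $\|\omega'\|\le{\rm const}\prod\|b_i\|$. Let $e_x:L^2(\bbR^r)\to\cH_x$ place a function, multiplied by the jet of $1$, at the unit $1_x$. Let $e'_x:\cH_x\to\cJ_x\otimes L^2(\bbR^r)$ be the evaluation at $1_x$. The $m$-jet of $\Tr(\omega'\,df_n)$ at $x$ is the trace over $L^2(\bbR^r)$ of
$$
e'_x\,\Lambda_x(\omega')\,\Lambda_x(df_n)\,e_x\,.
$$
The operator $\Lambda_x(df_n)e_x$ is a finite column of operators with smooth compactly supported kernels. Its trace norm is bounded uniformly in $x$, and it vanishes for $x$ outside a compact set depending only on $f_n$. Hence $\Tr(\omega'\,df_n)$ is supported in this set, and its $C^m$-norm is at most ${\rm const}\cdot\|\omega'\|$. This proves (\ref{ntrace}), and (B) applies. $\Box$

\section{The strict index theorem}

\begin{teo}\label{main}
Let $\cG$ be a Hausdorff source-connected Lie groupoid with Lie algebroid $F$, and let $Y=F^*$.
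\begin{itemize}
\item[a)] If $\cG=G\ltimes M$ for a smooth action of a connected Lie group $G$, then there is a homomorphism
$$
\ind:K_0(C^*_r(\cG))\to HP_0(Y)[\h]
$$
such that $\ind\circ\ind_a=\ind_c$. It is given by formula (\ref{ind-formula}).
\item[b)] If $\cG$ is a foliation groupoid, then such a homomorphism exists with values in $\overline{HP}_0(Y)[\h]$.
\end{itemize}
\end{teo}
Composing with $C^*(\cG)\to C^*_r(\cG)$ gives the same statements for the full algebra.

\medskip\noindent
{\bf Proof of a).} Take $P=M\times T^*(G/K)$ and $\beta$ as in Example 1. Since $P=G\times_KX$, we have
$$
K_0(C^*_r(G\ltimes P))=K^0_K(X)\,.
$$
The dual of the Lie algebroid of $G\ltimes P$ is
$$
P\times\mg^*=(P\times T^*G)/G=(X\times T^*G)/K\,.
$$
The analytic index of $G\ltimes P$ is the index of invariant families of elliptic operators on $G$ parametrized by $P$. By the index theorem for equivariant families \cite{AS}, it is the Gysin map $K^0_K(X\times T^*G)\to K^0_K(X)$. The tangent bundle of $G$ has a left invariant frame, so the Todd class of the fibers is $1$. Hence the equivariant Chern character $\ch_K$ takes this map, up to sign, to the Gysin map in cohomology.

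For $a\in K^0(Y)$, the class $\ch(\eta_*a)$ is, up to sign, the Gysin image of $\ch(a)$ under the embedding $Y\to P\times\mg^*$ given by the base point of $T^*(G/K)$. Composing the two Gysin maps, we get that of the equivariant map
$$
K\times M\times\mg^*\to X\,,\qquad(k,x,\zeta)\mapsto(kx,0)\,.
$$
This map is equivariantly homotopic to $(k,x,\zeta)\mapsto k(x,\zeta|_\mpp)$, which defines $\tau$. Gysin maps with compact supports are homotopy invariant. So Proposition \ref{descent} gives
$$
\ch_K\big(\beta(\ind_a\,a)\big)=\epsilon\,\tau(\ch\,a)
$$
with a fixed sign $\epsilon$.

The equivariant class $\hat A_K(M)$ pulls back to $\hat A(Y)$ in $H_K(K\times Y)=H(Y)$. Define
\begin{equation}\label{ind-formula}
\ind(\Xi)=\epsilon\sum_{2k\le\dim Y}\h^k\,J\Big(\big(\hat A_K(M)\,\ch_K(\beta\,\Xi)\big)_{2k-2l}\Big)\,.
\end{equation}
By the projection formula and Proposition \ref{transfer},
$$
\ind(\ind_a\,a)=\sum_k\h^k\,J\tau\Big(\big(\hat A(Y)\,\ch\,a\big)_{2k}\Big)=\ind_c(a)\,.\qquad\Box
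$$

\medskip\noindent
{\bf Proof of b).} By Proposition \ref{kernel}, it suffices to show that $D(\ind_c\,a)=0$ whenever $D$ is a Poisson trace and $\ind_a(a)=0$ in $K_0(C^*_r(\cG))$.

We first compute $D\circ\ind_c$. Over a foliation chart, $Y=T_i\times T^*\bbR^r$, and $D$ vanishes on all derivatives along the second factor. So $D$ is the product of a distribution on $T_i$ and the Liouville measure. These distributions agree on overlaps. As $\cG$ is source-connected, they form an $\cE$-invariant distribution $\delta$ on $T$.

Let $\lambda$ be a one-form on $Y$ which restricts to the tautological form on each symplectic leaf. Let $\alpha$ be a closed compactly supported form of degree $2k$. If $k>r$, then $i_\pi^k\alpha=0$. If $k\le r$, then $D(I(\alpha))$ is a non-zero constant multiple of $\delta(\int_F\alpha\wedge(d\lambda)^{r-k})$, and this vanishes for $k<r$ by exactness.

The tangent bundle of $Y$ is the pullback of $F\oplus F\oplus\nu$, and $\hat A(F)^2=\Td(F\otimes\bbC)$. The bundle $\nu$ has a connection which is flat along the leaves. So its Pontryagin classes of positive degree do not contribute to $\delta\circ\int_F$. Therefore
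\begin{equation}\label{D-indc}
D(\ind_c\,a)={\rm const}\cdot\h^r\,\delta\Big(\int_F\ch(a)\,\Td(F\otimes\bbC)\Big)\,.
\end{equation}

The algebras $C^*_r(\cG|_U)$, for relatively compact open sets $U\subset M$, have dense union in $C^*_r(\cG)$. By continuity of $K$-theory, $a$ comes from a class over some such $U$ whose analytic index vanishes for $\cG|_U$. Replace $\cG$ by $\cG|_U$. The distribution $\delta$ is still invariant, and now it has finite order. Source-connectedness is not used again.

Take $P$ and $\eta$ as in Example 2, and put $b=\eta_*a$. By Proposition \ref{descent}, $\ind_a(b)=0$. The groupoid $\cG\ltimes P$ is a foliation groupoid with the transversal $P|_T$. Its vertical bundle $V$ and the quotient $p^*\nu$ have invariant metrics. Integration over the fibers of $P$ followed by $\delta$ is a closed invariant current $C$ on $P|_T$, of dimension $n$ and of finite order. Thus Proposition \ref{extension} and (A) give
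$$
C\Big(\int_{p^*F}\ch(b)\,p^*\Td(F\otimes\bbC)\Big)=0\,.
$$
The integral of $\ch(b)$ over the fibers of $P$ is $\ch(a)\,Q$, where $Q$ is a characteristic class of $S^2W\otimes\bbC$ with constant term $\pm1$. So $Q$ is a polynomial in the Pontryagin classes of $\nu$, and only its constant term contributes. Hence the right hand side of (\ref{D-indc}) vanishes. $\Box$

\section{A counterexample to the general conjecture}

\begin{teo}\label{counter}
There exist a Hausdorff source-connected Lie groupoid $\cG$ over a closed manifold of dimension $31$, a class $a\in K^0(Y)$ and a Poisson trace $D$ on $Y=F^*$ such that
$$
\ind_a(a)=0\ \mbox{ in }\ K_0(C^*(\cG))\,,\qquad D(\ind_c\,a)=\pm2\,\h^{31}\,.
$$
Consequently, no homomorphism $\ind$ makes (\ref{conj}) commutative. This remains so if $C^*(\cG)$ is replaced by $C^*_r(\cG)$ or $HP_0$ by $\overline{HP}_0$.
\end{teo}

We construct a groupoid with two open orbits, which give two classes $e_\pm$ of rank one projections. An orientation argument shows that $e_+=e_-$, and a Kazhdan projection shows that $e_+=-e_-$. We first work over a non-compact base and close it up at the end.

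Let $S=SO_0(3,3)$ and let $\ms$ be its Lie algebra. This is a split simple Lie group of rank $3$ with finite center, so it has property (T) \cite{BHV}. Its dimension is $15$, and it is essential that this number is odd.

\begin{lem}\label{free}
There are cocompact lattices $\Gamma_2,\Gamma_3\subset S$ such that the diagonal action of $S$ on $L=S/\Gamma_2\times S/\Gamma_3$ is free.
\end{lem}
{\bf Proof.} For $j=2,3$ the quadratic form
$$
x_1^2+x_2^2+x_3^2-\sqrt j\,(x_4^2+x_5^2+x_6^2)
$$
has signature $(3,3)$, and its Galois conjugate is definite. So its special orthogonal group over $\bbZ[\sqrt j]$ is a cocompact lattice in the real group \cite{Borel}. We identify the real group with $SO(3,3)$ by rescaling coordinates. Let $\Gamma_j\subset S$ be a torsion-free subgroup of finite index in this lattice.

Suppose that $g\in S$ fixes a point of $L$. Then $g$ is conjugate both to some $\gamma\in\Gamma_2$ and to an element of $\Gamma_3$. Its characteristic polynomial has coefficients in $\bbZ[\sqrt2]\cap\bbZ[\sqrt3]=\bbZ$. Hence it is also the characteristic polynomial of the Galois conjugate $\gamma'$ of $\gamma$. The matrix $\gamma'$ lies in a compact group, so it is diagonalizable with eigenvalues on the unit circle. By Kronecker's theorem these are roots of unity. Thus $\gamma'$ and $\gamma$ have finite order, and $g=1$. $\Box$

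\medskip
Let $\cS\to\bbR$ be the deformation to the normal cone of the diagonal in $S\times S$. It is a smooth bundle of connected unimodular Lie groups, with
$$
\cS_t=S\times S\quad(t\ne0)\,,\qquad\cS_0=\ms\rtimes S\,.
$$
Coordinates $(v,g,t)\in\ms\times S\times\bbR$ near $\cS_0$ are given, for $t\neq0$, by $(\exp(tv)g,\,g)\in\cS_t$. Each fiber contains $S$ as the subgroup $v=0$. The group $\cS_t$ acts on $L$: transitively for $t\ne0$, and through $S$ for $t=0$. Let $\widetilde\cD\rightrightarrows L\times\bbR$ be the resulting transformation groupoid. Let $N\subset\widetilde\cD$ be the normal subgroupoid formed by the units and by all isotropy groups over $t\ne0$.

\begin{lem}\label{Haus}
The quotient $\cD=\widetilde\cD/N$ is a Hausdorff Lie groupoid with the same Lie algebroid as $\widetilde\cD$.
\end{lem}
{\bf Proof.} Over $t\ne0$ the set $N$ is a closed submanifold which is \'etale over the base. Consider a sequence in $N$ converging to an arrow $(v,g,x)$ over $t=0$. Then $gx=x$, so $g=1$ by Lemma \ref{free}. The corresponding elements of $S\times S$ therefore tend to $1$. The action of $S\times S$ on the compact manifold $L$ is locally free, so non-trivial elements close to $1$ have no fixed points. Thus the sequence eventually consists of units.

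It follows that $N$ is everywhere a closed submanifold, \'etale over the base. The equivalence relation which it defines is closed and \'etale, so the quotient is a Hausdorff manifold locally diffeomorphic to $\widetilde\cD$. $\Box$

\medskip
The multiplicative group $\bbR_+$ acts on $\cS$ as in \cite{DS}. An element $s$ maps $\cS_t$ identically to $\cS_{st}$ for $t\ne0$, and acts on $\cS_0$ by $(v,g)\mapsto(v/s,g)$. This action passes to $\cD$. Put
$$
\cG=\cD\rtimes\bbR_+\rightrightarrows M=L\times\bbR\,.
$$
This groupoid is Hausdorff and source-connected. Its restrictions to the open orbits $M_\pm=\{\pm t>0\}$ are their pair groupoids. They give two ideals $\cK(L^2(M_\pm))$ in $C^*(\cG)$. Let $e_\pm\in K_0(C^*(\cG))$ be the classes of rank one projections in these ideals.

\begin{lem}\label{Kazhdan}
We have $e_++e_-=0$.
\end{lem}
{\bf Proof.} First we show, by Mautner's argument, that in a unitary representation of $\cS_t$ every $S$-invariant vector $\zeta$ is $\cS_t$-invariant. For $v\in\ms$ put $w(v)=(\exp v,1)$ if $t\ne0$, and $w(v)=(v,1)$ if $t=0$. If $v$ is a root vector, there is $g\in S$ with ${\rm Ad}(g^j)v\to0$. Then
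$$
\|w(v)\zeta-\zeta\|=\|w({\rm Ad}(g^j)v)\zeta-\zeta\|\to0\,.
$$
So $w(v)$ fixes $\zeta$. These elements generate $\cS_t$ together with $S$, because the conjugates of root vectors span $\ms$.

By property (T), $C^*(S)$ contains a projection which acts in every unitary representation as the projection onto the invariant vectors \cite{AW}. The constant sections of $\cS$ give a strictly continuous representation of $S$ by multipliers of $C^*(\cS)$. So this projection defines a multiplier $\Pi$ of $C^*(\cS)$. It commutes with $C_0(\bbR)$ and is fixed by $\bbR_+$.

Given $f\in C_c(\bbR)$, choose $k\in C_c(\cS)$ whose integral over $\cS_t$ is $f(t)$. Every irreducible representation of $C^*(\cS)$ comes from a fiber $\cS_t$. In it, $\Pi$ projects onto the $\cS_t$-invariant vectors, so $k\Pi=f(t)\Pi$. Hence $f\Pi=k\Pi$ belongs to $C^*(\cS)$.

Since $L$ is compact, pullback to $\widetilde\cD$ followed by summation over $N$ gives a homomorphism $C^*(\cS)\to C^*(\cD)$. Over $t\ne0$ it is the representation of $S\times S$ in $L^2(L)$. There $\Pi$ becomes the rank one projection onto the constants.

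Thus $f\mapsto f(|t|)\Pi$ defines an $\bbR_+$-equivariant homomorphism from $C_0[0,\infty)$ to $C^*(\cD)$, and hence a homomorphism
$$
C_0[0,\infty)\rtimes\bbR_+\to C^*(\cD)\rtimes\bbR_+=C^*(\cG)\,.
$$
It sends the class of a rank one projection in the ideal $C_0(0,\infty)\rtimes\bbR_+\cong\cK$ to $e_++e_-$. But $C_0[0,\infty)$ is contractible, so its crossed product has zero $K$-theory by the Connes-Thom isomorphism \cite{Co81}. $\Box$

\medskip
For $v\in\ms$ let $v'$ and $v''$ be the vector fields which $v$ generates on the two factors of $L$. The algebroid $F$ of $\cG$ is a trivial bundle of rank $31$. Up to sign, the anchor sends its frame to
$$
v'+v''\,,\qquad t\,v'\,,\qquad t\,\pa_t\,,
$$
where $v$ runs through a basis of $\ms$. In the frame $v',v'',\pa_t$ of $TM$, the determinant of the anchor is $\pm t^{16}$. Over $M_\pm$ the anchor identifies $Y$ with $T^*M_\pm$. So the symplectic form $\varpi$ on this open set satisfies
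\begin{equation}\label{Liouville}
\varpi^{31}/31!=t^{-16}\,\mu\,,
\end{equation}
where $\mu$ is a smooth volume form on the whole of $Y$.

Let $a_\pm\in K^0(Y)$ be the Bott classes of small balls in $T^*M_\pm$ with the symplectic orientation. We normalize the Bott class so that its Atiyah-Singer index is $1$. Then $\ind_a(a_\pm)=e_\pm$.

\begin{lem}\label{orient}
We have $a_+=a_-$, and hence $e_+=e_-$.
\end{lem}
{\bf Proof.} Since $16$ is even, (\ref{Liouville}) shows that both balls are oriented by $\mu$. Any two orientation preserving embeddings of a closed ball into the connected manifold $Y$ are isotopic. $\Box$

\medskip
The trace is the Hadamard finite part of the Liouville integral, a regularization used for forms with such poles in \cite{Scott}. For $h\in C^\infty_c(Y)$, Taylor's formula in $t$ shows that
\begin{equation}\label{fp}
\int_{|t|>\varepsilon}h\,t^{-16}\mu
\end{equation}
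is a polynomial in $1/\varepsilon$ plus $o(1)$. No logarithm occurs, because odd powers of $t$ cancel. Let $D(h)$ be the constant term. This is a distribution of order at most $16$.

\begin{lem}\label{trace}
The distribution $D$ is a Poisson trace.
\end{lem}
{\bf Proof.} Let $h=\{f,g\}$ with $g$ compactly supported, and let $X_f$ be the Hamiltonian vector field of $f$. Over $t\neq0$ it preserves (\ref{Liouville}). Hence $h\,t^{-16}\mu=d(t^{-16}\gamma)$, where $\gamma=g\,i_{X_f}\mu$ is smooth on $Y$ and compactly supported.

Let $\psi(t)$ be the integral of $\gamma$ over the level set of $t$. By Stokes' formula, (\ref{fp}) equals
$$
\pm\varepsilon^{-16}\big(\psi(\varepsilon)-\psi(-\varepsilon)\big)\,.
$$
The expression in parentheses is a smooth odd function of $\varepsilon$, so the constant term is zero. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{counter}.} Put $a=2a_+$. By Lemmas \ref{Kazhdan} and \ref{orient},
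$$
\ind_a(a)=e_++e_-=0\,.
$$
The class $\hat A(Y)\,\ch(a_+)=\ch(a_+)$ is represented by a top degree form $h\,\varpi^{31}/31!$ with integral $\pm1$, where $h$ is supported in $T^*M_+$. By (\ref{indc}), $\ind_c(a_+)=\pm\h^{31}[h]$. On such functions $D$ is the Liouville integral, so $D(\ind_c\,a)=\pm2\,\h^{31}$.

To obtain a closed base, glue two copies of $\cG$ along the pair groupoids of $M_\pm$ by means of $t\mapsto1/t$. The result is a source-connected Lie groupoid over $L\times S^1$. It is Hausdorff, because two arrows with the same source lie in a common copy. The Poisson traces of the two copies both equal the Liouville measure on the overlap, so they glue to a Poisson trace. The extension of $a$ by zero has the two stated properties.

The analytic index of this class also vanishes in $K_0(C^*_r(\cG))$, and $D$ factors through $\overline{HP}_0(Y)$. This proves the last assertions. $\Box$

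\section{Concluding remarks}

\subsection{Distributions and measures}

Theorem \ref{main}b detects classes which no invariant measure detects. Let $M$ be the quotient of $\bbR^2$ by $(x,y)\mapsto(2x,y+1)$, foliated by the lines $x={\rm const}$. It is a cylinder with coordinates $z=2^{-y}x$ and $y\in\bbR/\bbZ$. The only locally finite invariant transverse measures are the multiples of the Dirac measure at $x=0$. They pair trivially with $H^1_c(M)$.

The principal value of $dx/x$ is an invariant distribution. Its current is
$$
d\log|x|=d\log|z|+(\log2)\,dy\,,
$$
which pairs non-trivially with $H^1_c(M)$. So this trace detects the generator of $K^0(Y)\cong K^1(M)\cong\bbZ$.

\subsection{What remains open}

We do not know whether Theorem \ref{main}b holds in $HP_0(Y)$ itself. Our proof passes to a Banach completion and only sees continuous traces.

The trace in Theorem \ref{counter} is not a measure. We do not know whether, for every source-connected Lie groupoid, $D\circ\ind_c$ factors through $\ind_a$ when the Poisson trace $D$ is a Radon measure.

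\end{document}
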